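# A COMPARISON PROOF OF THE HEAVY-TRAFFIC LIMIT FOR MANY-SERVER QUEUES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Puhalskii and Reed on the fluctuations of the number of customers in a $G/GI/n$ queue as $n\to\infty$. The load, the service time distribution and the initial conditions are as general as in the original. The process of entries into service is trapped between nonrandom barriers, which reduces the theorem to a central limit theorem for independent indicators. Two inaccuracies in the original statement are corrected.

**1. Introduction.** Halfin and Whitt [4] found the diffusion limit of a critically loaded queue with many exponential servers. Reed [11] treated general service times in the same regime by means of a convolution equation, and Kaspi and Ramanan [5] obtained limits for a measure-valued description under regularity conditions on the service time distribution. The theorem of Puhalskii and Reed [10, Theorem 2.2] requires neither critical loading, nor moments of the service times, nor continuity of the data. It gives convergence of finite-dimensional distributions in all cases, and convergence for the topology of compact convergence under a condition on the fluid limit. Our aim is to prove that theorem by elementary means.

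The difficulty lies in the centered departure process

$$\frac1{\sqrt n}\sum_i\bigl(F(t-\tau_i^n)-\mathbf 1_{\{\tau_i^n+\eta_i\le t\}}\bigr),\tag{1.1}$$

where the service times $\eta_i$ have distribution $F$ and the times $\tau_i^n$ of entry into service depend on the $\eta_i$. Following Krichagina and Puhalskii [6], the proof in [10] splits (1.1) into a martingale and a functional of the sequential empirical process. It calls for a preliminary fluid limit theorem, a study of two-parameter martingales, stochastic integrals associated with the Kiefer process, and a separation of jumps in order to pass from the Skorohod topology to compact convergence. We know of no other proof in this generality. The martingale method also underlies [11] and the later work of Puhalskii [9]. For infinite-server queues, where the entry times are exogenous, Pang and Zhou [7] use chaining bounds instead.

The proof below needs none of those steps. We show that the $\tau_i^n$ in (1.1) may be replaced with the nonrandom entry times of the fluid model. The number of entries into service is a fixed point of an order-preserving map. With high probability, the normalized inputs of this map are close to one of finitely many functions. Each of these functions yields two nonrandom barriers that enclose the fixed point and differ by a small multiple of $\sqrt n$. Along a barrier, (1.1) is a sum of independent terms, and monotonicity carries the resulting estimate over to the queue. After the replacement, (1.1) depends on the service times alone, so joint convergence with the other inputs is immediate.

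Several ingredients are borrowed. The system equations, and their use with the continuous mapping principle, come from [10, 11]. Finite nets and monotone brackets are used to replace an estimated function in an empirical process by van der Vaart and Wellner [14, Theorem 2.3 and Section 3.3], who build on Ghoudi and Rémillard [3]. Their theorem presupposes that the normalized estimator has a tight limit. The corresponding property can fail here (Remark 4.1), which is why we put the net on the inputs and construct barriers. Pathwise comparison of queues is classical; see Whitt [15] and, for heavy traffic, Gamarnik and Goldberg [2]. So is the weak convergence of empirical processes of independent, nonidentically distributed variables (see Shorack and Wellner [12]), and we include a proof of the case we need.

Our statement departs from the one printed in [10] in two respects. The sign of one term is reversed, and the Gaussian process in the limit is not claimed to be a semimartingale. Examples in Section 2.2 show that both changes are necessary. No hypothesis is added.

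Section 2 states the theorem. Section 3 derives it from the replacement result, Theorem 3.1, which is proved in Section 4. Appendix A treats convolution equations, and Appendix B records two textbook facts on weak convergence. No result of [10] is used.

*Notation and conventions.* Functions of time are defined on $\mathbb R_+$ and are set equal to zero at negative arguments. The symbol $\int_0^t$ stands for $\int_{[0,t]}$, so an atom at the origin is counted. We write

$$\|x\|_T=\sup_{t\in[0,T]}|x(t)|,\qquad F*x(t)=\int_0^t x(t-s)\,dF(s).$$

Let $\mathbb B$ be the set of locally bounded Borel functions, $\mathbb D$ the set of right-continuous functions with left-hand limits, and $\mathbb D^\uparrow$ the set of nonnegative nondecreasing members of $\mathbb D$. Each of these sets is complete for compact convergence and is mapped into itself by $x\mapsto F*x$. Also, $\|F*x\|_T\le\|x\|_T$.

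## 2. Main result.

2.1. *Convergence in distribution.* Let $\mathbb D_c$ denote $\mathbb D$ with the metrizable topology of compact convergence. A separable random element of $\mathbb D_c$ is a Borel measurable map with values in a separable subset. For such an element $\xi$ and processes $\xi^n$ with paths in $\mathbb D$, we write $\xi^n\Rightarrow\xi$ if $\mathbf E^*f(\xi^n)\to\mathbf Ef(\xi)$ for all bounded continuous $f$ on $\mathbb D_c$, where $\mathbf E^*$ is outer expectation.

We call the sequence $\xi^n$ *asymptotically tight* if for all $T>0$ and $\varepsilon>0$ there is a finite set $K\subset\mathbb D$ such that

$$\limsup_{n\to\infty}\mathbf P\Bigl(\min_{x\in K}\|\xi^n-x\|_T>\varepsilon\Bigr)\le\varepsilon.\tag{2.1}$$

Linear combinations of asymptotically tight sequences are clearly asymptotically tight. Convergence to a separable random element is equivalent to asymptotic tightness together with convergence of finite-dimensional distributions (Theorem B.1).

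2.2. *The limit theorem.* The $n$th system has $n$ servers and serves customers in order of arrival. It holds $Q_0^n$ customers at time $0-$, and $E^n(t)$ more arrive by time $t$. The customers initially in service have residual service times $\tilde\eta_1,\tilde\eta_2,\dots$. The others have service times $\eta_1,\eta_2,\dots$, which are nonnegative and i.i.d. with a distribution function $F$ such that $F(0)<1$. The four objects $Q_0^n$, $\{\tilde\eta_i\}$, $\{\eta_i\}$ and $E^n$ are independent.

For $B\in\mathbb D^\uparrow$, let $\tau_i(B)=\inf\{t\ge0:B(t)\ge i\}$ and

$$\mathcal DB(t)=\sum_{i\ge1}\mathbf 1_{\{\tau_i(B)+\eta_i\le t\}}=\sum_{i\ge1}\mathbf 1_{\{i\le B(t-\eta_i)\}}.\tag{2.2}$$

This is the number of departures by time $t$ when customers enter service according to $B$. It is nondecreasing both in $t$ and in $B$. The number $Q^n(t)$ of customers present and the number $A^n(t)$ of entries into service during $[0,t]$ satisfy

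$$Q^n=(Q_0^n-n)^++E^n+\tilde Q^n-\mathcal DA^n,\tag{2.3a}$$

$$A^n=(Q_0^n-n)^++E^n-(Q^n-n)^+,\tag{2.3b}$$

where $\tilde Q^n(t)=\sum_{i=1}^{Q_0^n\wedge n}\mathbf 1_{\{\tilde\eta_i>t\}}$. If $F(0)>0$, these equations may have several solutions. As in [10], we let $(Q^n,A^n)$ be any pair of integer-valued processes with paths in $\mathbb D\times\mathbb D^\uparrow$ that solves them.

Let $\mathbf q_0\ge0$, let $\mathbf e\in\mathbb D^\uparrow$, and let $\tilde F$ be a distribution function on $\mathbb R_+$. By Lemma A.1, the fluid equation

$$\mathbf q=\mathbf q_0-(\mathbf q_0-1)^+F-(\mathbf q_0\wedge1)\tilde F+\mathbf e-F*\mathbf e+F*(\mathbf q-1)^+\tag{2.4}$$

has a unique solution $\mathbf q\in\mathbb D$. We set

$$\mathbf a=(\mathbf q_0-1)^++\mathbf e-(\mathbf q-1)^+\tag{2.5}$$

and check in Section 3.1 that $\mathbf a\in\mathbb D^\uparrow$. The normalized quantities are

$$X^n=\frac{Q^n-n\mathbf q}{\sqrt n},\qquad X_0^n=\frac{Q_0^n-n\mathbf q_0}{\sqrt n},\qquad Y^n=\frac{E^n-n\mathbf e}{\sqrt n},$$

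$$S^n(t)=\frac1{\sqrt n}\sum_{i=1}^n\bigl(\mathbf 1_{\{\tilde\eta_i\le t\}}-\tilde F(t)\bigr).$$

Convergence in $\mathbb D_c$ will be obtained under the condition

$$\lim_{\varepsilon\to0}\sup_{t\in[0,T]}\int_0^t\mathbf 1_{\{0<|\mathbf q(t-s)-1|<\varepsilon\}}\,dF(s)=0\qquad\text{for all }T>0.\tag{2.6}$$

THEOREM 2.1 (Puhalskii and Reed). *Let $X_0^n$ converge in distribution to a random variable $X_0$, and let $S^n\Rightarrow S$ and $Y^n\Rightarrow Y$, where $S$ and $Y$ are separable random elements of $\mathbb D_c$. There is a zero-mean Gaussian process $Z$, which is a separable random element of $\mathbb D_c$, with*

$$\mathbf EZ(s)Z(t)=\int_0^sF(s-u)\bigl(1-F(t-u)\bigr)\,d\mathbf a(u),\qquad s\le t.\tag{2.7}$$

*Take $X_0$, $S$, $Y$ and $Z$ to be independent. Then the equation*

$$\begin{aligned}X(t)={}&\bigl(X_0\mathbf 1_{\{\mathbf q_0>1\}}+X_0^+\mathbf 1_{\{\mathbf q_0=1\}}\bigr)(1-F(t))\\&+\bigl(X_0\mathbf 1_{\{\mathbf q_0<1\}}+(X_0\wedge0)\mathbf 1_{\{\mathbf q_0=1\}}\bigr)(1-\tilde F(t))\\&-\sqrt{\mathbf q_0\wedge1}\,S(t)+Y(t)-F*Y(t)+Z(t)\\&+\int_0^t\bigl(X(t-s)\mathbf 1_{\{\mathbf q(t-s)>1\}}+X(t-s)^+\mathbf 1_{\{\mathbf q(t-s)=1\}}\bigr)\,dF(s)\end{aligned}\tag{2.8}$$

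*has a unique strong solution $X$ with locally bounded Borel paths, and the finite-dimensional distributions of $X^n$ converge weakly to those of $X$. If* (2.6) *holds, then $X$ is a separable random element of $\mathbb D_c$ and $X^n\Rightarrow X$.*

The following examples explain the two differences from [10].

First, the term containing $S$ is printed there with a plus sign. This does not affect the law of $X$ when $S$ is symmetric in law, as it is for i.i.d. $\tilde\eta_i$, but it matters in general. Take $Q_0^n=n$, $E^n=0$ and $\eta_i=3$. Let $\tilde\eta_i=1$ if $i$ is a perfect square and $\tilde\eta_i=2$ otherwise. The hypotheses hold with $\tilde F=\mathbf 1_{[2,\infty)}$ and $S=\mathbf 1_{[1,2)}$, while $X_0$, $Y$ and $Z$ vanish. We have $X^n(1)=-\lfloor\sqrt n\rfloor/\sqrt n\to-1$, whereas the plus sign would give $X(1)=1$.

Second, $Z$ is described in [10] as a semimartingale. Let $F$ put mass $1/2$ at each of the points $1$ and $2$, and let $\mathbf q_0=0$ and $\mathbf e(t)=t/2$. Then $\mathbf q=\mathbf e-F*\mathbf e\le3/4$ and $\mathbf a=\mathbf e$. By (2.7), $Z$ has the law of

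$$8^{-1/2}\bigl(W((t-1)^+)-W((t-2)^+)\bigr),\qquad t\ge0,$$

where $W$ is a standard Wiener process. Divide each of $[1,2]$ and $[2,3]$ into $m$ equal parts, and let $\Delta_k$ and $\Delta_k'$ be the respective increments of $Z$. The variables $\Delta_k+\Delta'_k$ are i.i.d. $N(0,1/(8m))$ and are independent of $(\Delta_1,\dots,\Delta_m)$. Hence, in probability as $m\to\infty$,

$$\sum_{k=1}^m\operatorname{sign}(\Delta_k)\Delta_k'=\sum_{k=1}^m\operatorname{sign}(\Delta_k)(\Delta_k+\Delta_k')-\sum_{k=1}^m|\Delta_k|\to-\infty.$$

The left-hand side is the integral with respect to $Z$ of a simple predictable process bounded by $1$. For a semimartingale such integrals are bounded in probability; see Protter [8, Chapter II]. Thus $Z$ is not a semimartingale for any filtration. In [10], the semimartingale property serves to show that $Z$ is separable, which we prove directly. The law of $Z$ is the same in both statements, since (2.7) determines it.

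## 3. Proof of the main result.

3.1. *Preliminaries.* Introduce the following members of $\mathbb D^\uparrow$:

$$R^n=(Q_0^n-n)^++E^n,\qquad C^n=n-\tilde Q^n,$$

$$\mathbf r=(\mathbf q_0-1)^++\mathbf e,\qquad \mathbf c=1-(\mathbf q_0\wedge1)(1-\tilde F).$$

Thus $R^n$ counts requests for service, and $C^n$ counts the servers not occupied by the customers initially in service. Equations (2.3a) and (2.4) become

$$Q^n-n=R^n-C^n-\mathcal DA^n,\qquad \mathbf q-1=\mathbf r-\mathbf c-F*\mathbf a.\tag{3.1}$$

Substitution in (2.3b) and (2.5) gives

$$A^n=R^n\wedge(C^n+\mathcal DA^n),\qquad \mathbf a=\mathbf r\wedge(\mathbf c+F*\mathbf a).\tag{3.2}$$

Lemma A.1 applies to the map $x\mapsto\mathbf r\wedge(\mathbf c+F*x)$ both on $\mathbb D$ and on $\mathbb D^\uparrow$, so $\mathbf a\in\mathbb D^\uparrow$.

Let

$$U^n=\frac{R^n-n\mathbf r}{\sqrt n},\qquad V^n=\frac{C^n-n\mathbf c}{\sqrt n},\qquad Z^n[B]=\frac{F*B-\mathcal DB}{\sqrt n}.$$

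The process (1.1) is $Z^n[A^n]$. For real $y$ and $z$, put

$$\phi_n(y,z)=\bigl(y+\sqrt n(z-1)\bigr)^+-\sqrt n(z-1)^+,\qquad \phi(y,z)=y\mathbf 1_{\{z>1\}}+y^+\mathbf 1_{\{z=1\}}.$$

Both functions are $1$-Lipschitz in $y$ and lie between $0$ and $y$. They agree if $z=1$ or $|y|\le\sqrt n|z-1|$. Therefore

$$|\phi_n(y,z)-\phi(y,z)|\le|y|\,\mathbf 1_{\{0<|z-1|<|y|/\sqrt n\}}.\tag{3.3}$$

By (2.3b) and (2.5), $(A^n-n\mathbf a)/\sqrt n=U^n-\phi_n(X^n,\mathbf q)$. Also, $U^n=\phi_n(X_0^n,\mathbf q_0)+Y^n$. Subtracting $n$ times the second equation in (3.1) from the first, we obtain

$$X^n=H^n+F*\phi_n(X^n,\mathbf q),\tag{3.4}$$

where

$$H^n=J^n+(Y^n-F*Y^n)+Z^n[A^n],\qquad J^n=\phi_n(X_0^n,\mathbf q_0)(1-F)-V^n.$$

LEMMA 3.1. *Under the hypotheses of Theorem 2.1, the sequences $U^n$, $V^n$ and $J^n$ are asymptotically tight, and the finite-dimensional distributions of $J^n$ converge to those of*

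$$J=\phi(X_0,\mathbf q_0)(1-F)+\bigl(X_0-\phi(X_0,\mathbf q_0)\bigr)(1-\tilde F)-\sqrt{\mathbf q_0\wedge1}\,S.$$

PROOF. Let $m_n=Q_0^n\wedge n$ and $S^0=0$. Since $\tilde Q^n=m_n(1-\tilde F)-\sqrt{m_n}\,S^{m_n}$,

$$V^n=\sqrt{m_n/n}\,S^{m_n}-\bigl(X_0^n-\phi_n(X_0^n,\mathbf q_0)\bigr)(1-\tilde F).$$

By (3.3), $\phi_n(X_0^n,\mathbf q_0)=\phi(X_0^n,\mathbf q_0)$ with probability tending to one. Thus only the term containing $S^{m_n}$ needs attention.

The variables $\|S^m\|_T$, $m\ge0$, form a tight family and are independent of $m_n$, so the sequence $\|S^{m_n}\|_T$ is tight. We may therefore replace $\sqrt{m_n/n}$ with its limit in probability, $\sqrt{\mathbf q_0\wedge1}$. This settles the case $\mathbf q_0=0$.

If $\mathbf q_0>0$, then $m_n\to\infty$ in probability. Conditioning on $Q_0^n$ shows that $S^{m_n}$ satisfies (2.1) with the same sets $K$ as $S^n$. It also shows that, for bounded continuous $f$ and $g$,

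$$\mathbf E\bigl[f(X_0^n)\,g(S^{m_n}(t_1),\dots,S^{m_n}(t_k))\bigr]\to\mathbf Ef(X_0)\;\mathbf Eg(S(t_1),\dots,S(t_k)).$$

The assertions follow. □

3.2. *Proof of Theorem 2.1.* Let $\bar Z^n=Z^n[n\mathbf a]$, which is a function of $\{\eta_i\}$ alone. The next result is proved in Section 4.

THEOREM 3.1. *The process $Z$ described in Theorem 2.1 exists, and $\bar Z^n\Rightarrow Z$. If $U^n$ and $V^n$ are asymptotically tight, then $\|Z^n[A^n]-\bar Z^n\|_T\to0$ in probability for every $T$.*

The processes $J^n$, $Y^n-F*Y^n$ and $\bar Z^n$ are independent. They are asymptotically tight, and their finite-dimensional distributions converge to those of $J$, $Y-F*Y$ and $Z$. This follows, respectively, from Lemma 3.1, from the continuity of $x\mapsto x-F*x$ on $\mathbb D_c$, and from Theorem 3.1. By Theorem B.1, their sum converges in distribution to the separable random element

$$H=J+Y-F*Y+Z.$$

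The second assertion of Theorem 3.1 now gives $H^n\Rightarrow H$.

Let $\Lambda_n$ and $\Lambda$ be the solution maps of Lemma A.2. By (3.4), $X^n=\Lambda_nH^n$. Equation (2.8) reads $X=H+F*\phi(X,\mathbf q)$, so its only solution with paths in $\mathbb B$ is $X=\Lambda H$. The successive approximations to $X$ are progressively measurable for the filtration generated by $H$, by Fubini's theorem. Hence so is $X$, and the solution is strong.

By Lemma A.2, Theorem B.2 applies to the maps $h\mapsto(\Lambda_nh(t_1),\dots,\Lambda_nh(t_k))$. This yields convergence of finite-dimensional distributions. Under (2.6), the same lemma shows that $\Lambda$ maps $\mathbb D_c$ continuously into itself, so $X$ is a separable random element. Theorem B.2 then applies to the maps $\Lambda_n$ themselves and gives $X^n\Rightarrow X$. □

## 4. Proof of Theorem 3.1.

Section 4.1 deals with $Z^n[B]$ for nonrandom $B$. Section 4.2 contains a pathwise comparison, and Section 4.3 combines the two.

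4.1. *Nonrandom entry times.* We begin with a standard symmetrization bound; cf. [13, Section 2.3].

LEMMA 4.1. *Let $\zeta_1,\dots,\zeta_k$ be independent random variables and let $I$ be an interval. Put $G(t)=\sum_i\mathbf 1_{\{\zeta_i\in I,\,\zeta_i\le t\}}$ and $m=\sum_i\mathbf P(\zeta_i\in I)$. Then*

$$\mathbf E\sup_t|G(t)-\mathbf EG(t)|^4\le152\,(m^2+m).$$

PROOF. Let $G'$ be built from an independent copy $\{\zeta_i'\}$ of $\{\zeta_i\}$. Let $\sigma_i$ be independent symmetric signs, independent of both. By Jensen's inequality, the left-hand side is at most $\mathbf E\sup_t|G(t)-G'(t)|^4$. Multiplying the $i$th summand of $G-G'$ by $\sigma_i$ does not change the law of this process. Hence the left-hand side is at most

$$16\,\mathbf E\sup_t\Bigl|\sum_i\sigma_i\mathbf 1_{\{\zeta_i\in I,\,\zeta_i\le t\}}\Bigr|^4.$$

Condition on the $\zeta_i$, let $\nu$ be the number of them in $I$, and arrange those in increasing order. The sums in the display are then partial sums of a simple random walk with $\nu$ steps. By Doob's inequality, the conditional expectation is at most $(4/3)^4\cdot3\nu^2$. Finally, $\mathbf E\nu^2\le m^2+m$. □

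LEMMA 4.2. *The process $Z$ exists and $\bar Z^n\Rightarrow Z$. If $B^n\in\mathbb D^\uparrow$ are nonrandom and $B^n/n\to\mathbf a$ in $\mathbb D_c$, then $\|Z^n[B^n]-\bar Z^n\|_T\to0$ in probability for every $T$.*

PROOF. By (2.2), $\mathbf E\mathcal DB^n=F*\lfloor B^n\rfloor$. Thus $Z^n[B^n]$ differs by at most $n^{-1/2}$ from

$$W^n=\frac{\mathbf E\mathcal DB^n-\mathcal DB^n}{\sqrt n},$$

which is a sum of independent centered processes bounded by $n^{-1/2}$. For $s\le t$,

$$\mathbf EW^n(s)W^n(t)=\frac1n\sum_{i\ge1}\mathbf P\bigl(B^n(t-\eta_2)<i\le B^n(s-\eta_1)\bigr)\to\mathbf E\bigl(\mathbf a(s-\eta_1)-\mathbf a(t-\eta_2)\bigr)^+.$$

The limit equals $\int\mathbf P(t-\eta_2<u\le s-\eta_1)\,d\mathbf a(u)$, which is (2.7). By Lindeberg's theorem, the finite-dimensional distributions of $W^n$ converge to centered Gaussian laws with this covariance.

To prove asymptotic tightness, let $\mathbf d=F*\mathbf a\in\mathbb D^\uparrow$, and note that $\mathbf E\mathcal DB^n/n\to\mathbf d$ uniformly on $[0,T]$. Given $\delta>0$, choose $0=t_0<\dots<t_l=T$ with $\mathbf d(t_j-)-\mathbf d(t_{j-1})\le\delta$ for all $j$. Apply Lemma 4.1 to the variables $\tau_i(B^n)+\eta_i$, $i\le B^n(T)$, and to each open interval $(t_{j-1},t_j)$. Summing over $j$ gives

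$$\begin{aligned}\limsup_{n\to\infty}\mathbf E\max_j\sup_{t\in[t_{j-1},t_j)}|W^n(t)-W^n(t_{j-1})|^4&\le152\sum_j\bigl(\mathbf d(t_j-)-\mathbf d(t_{j-1})\bigr)^2\\&\le152\,\delta\,\mathbf d(T).\end{aligned}$$

For small $\delta$, therefore, $W^n$ is uniformly close with high probability to the step function determined by $(W^n(t_0),\dots,W^n(t_l))$. These vectors are tight, and rounding them to a finite grid yields (2.1). Theorem B.1, with $B^n=n\mathbf a$, proves the first assertion.

The difference $Z^n[B^n]-\bar Z^n$ is asymptotically tight as well. Its mean at $t$ is at most $n^{-1/2}$ in absolute value, and its variance is at most

$$\frac1n\sum_{i\ge1}\mathbf E\bigl|\mathbf 1_{\{i\le B^n(t-\eta_1)\}}-\mathbf 1_{\{i\le n\mathbf a(t-\eta_1)\}}\bigr|\le\Bigl\|\frac{B^n}n-\mathbf a\Bigr\|_t+\frac1n\to0.$$

By Theorem B.1, $Z^n[B^n]-\bar Z^n\Rightarrow0$, which is the second assertion. □

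4.2. *A comparison lemma.* For $B\in\mathbb D^\uparrow$, let

$$\mathcal T^nB=R^n\wedge(C^n+\mathcal DB).$$

This is a nondecreasing function of time, and $A^n=\mathcal T^nA^n$ by (3.2). The following lemma holds for each sample point. The margin of one customer in its hypothesis takes care of zero service times.

LEMMA 4.3. *Let $B,B'\in\mathbb D^\uparrow$. Suppose that*

$$B(t)-\mathcal T^nB(t)+1\le B'(t)-\mathcal T^nB'(t)\tag{4.1}$$

*for every $t\in[0,T]$ with $B(t)>0$. Then $B\le B'$ on $[0,T]$.*

PROOF. Suppose that $\Gamma=\{t\in[0,T]:B(t)>B'(t)\}$ is nonempty. Let $\delta>0$ be smaller than each of the finitely many positive $\eta_i$ with $i\le B(T)$. Choose $t\in\Gamma$ with $t<\inf\Gamma+\delta$. Note that $B(t)>0$.

If an index $i$ is counted in $\mathcal DB(t)$ but not in $\mathcal DB'(t)$, then $B'(t-\eta_i)<i\le B(t-\eta_i)$. Hence $t-\eta_i\in\Gamma$ and $i\le B(T)$. It follows that $\eta_i<\delta$, so $\eta_i=0$ and $B'(t)<i\le B(t)$. There are fewer than $B(t)-B'(t)+1$ such integers. Consequently,

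$$\mathcal T^nB(t)-\mathcal T^nB'(t)\le\bigl(\mathcal DB(t)-\mathcal DB'(t)\bigr)^+<B(t)-B'(t)+1,$$

which contradicts (4.1). □

4.3. *Completion of the proof of Theorem 3.1.* In view of Lemma 4.2, only the second assertion remains. Fix $T$ and $\varepsilon>0$. The sequences $U^n$ and $V^n-\bar Z^n$ are asymptotically tight. Hence there is a finite set of pairs $(u,v)\in\mathbb D^2$ such that, with probability at least $1-2\varepsilon-o(1)$, one of them satisfies

$$\|U^n-u\|_T\le\varepsilon,\qquad\|V^n-\bar Z^n-v\|_T\le\varepsilon.\tag{4.2}$$

For each pair in this set, define a nonrandom counterpart of $\mathcal T^n$ by

$$\mathcal M^nB=(n\mathbf r+\sqrt n\,u)\wedge(n\mathbf c+\sqrt n\,v+F*B).$$

The barriers $B^n_+$ and $B^n_-$ are the nonrandom solutions in $\mathbb D^\uparrow$ of

$$B^n_\pm(t)=\sup_{s\in[0,t]}\bigl(\mathcal M^nB^n_\pm(s)\pm3\varepsilon\sqrt n\bigr)^+.\tag{4.3}$$

They exist by Lemma A.1, because the right-hand sides define maps $\Phi_\pm$ of $\mathbb D^\uparrow$ into itself that satisfy (A.1). These two maps differ by at most $6\varepsilon\sqrt n$, so (A.2) gives

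$$\|B^n_+-B^n_-\|_T\le6\kappa_T\,\varepsilon\sqrt n,\tag{4.4}$$

where $\kappa_T$ depends only on $T$ and $F$.

Since $\mathbf a$ belongs to $\mathbb D^\uparrow$ and satisfies (3.2), we have, for every $t$,

$$\|n\mathbf a-\Phi_\pm(n\mathbf a)\|_t\le\sqrt n\,(\|u\|_t+\|v\|_t+3\varepsilon).$$

By (A.2), $B^n_\pm/n\to\mathbf a$ in $\mathbb D_c$. Lemma 4.2 then shows that, with probability tending to one,

$$\|Z^n[B^n_\pm]-\bar Z^n\|_T\le\varepsilon\tag{4.5}$$

for both signs and for all of the finitely many pairs $(u,v)$.

Now let $\varepsilon\sqrt n\ge1$, and consider a sample point and a pair for which (4.2) and (4.5) hold. The identities

$$R^n=n\mathbf r+\sqrt n\,U^n,\qquad C^n+\mathcal DB=n\mathbf c+\sqrt n\,(V^n-Z^n[B])+F*B$$

show that $\|\mathcal T^nB^n_\pm-\mathcal M^nB^n_\pm\|_T\le2\varepsilon\sqrt n$. We insert this bound in (4.3) and use the fact that $\mathcal T^nB^n_-$ is nondecreasing. The result is that, on $[0,T]$,

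$$B^n_+\ge\mathcal T^nB^n_++1,\qquad B^n_-\le(\mathcal T^nB^n_--1)^+.$$

As $A^n=\mathcal T^nA^n$, Lemma 4.3 applies to $(A^n,B^n_+)$ and to $(B^n_-,A^n)$. Therefore

$$B^n_-\le A^n\le B^n_+\qquad\text{on }[0,T].$$

Both $\mathcal D$ and convolution with $F$ preserve order, so on $[0,T]$

$$F*B^n_--\mathcal DB^n_+\le\sqrt n\,Z^n[A^n]\le F*B^n_+-\mathcal DB^n_-.$$

By (4.4), this implies

$$Z^n[B^n_+]-6\kappa_T\varepsilon\le Z^n[A^n]\le Z^n[B^n_-]+6\kappa_T\varepsilon.$$

Taking (4.5) into account, we conclude that

$$\limsup_{n\to\infty}\mathbf P\bigl(\|Z^n[A^n]-\bar Z^n\|_T>(1+6\kappa_T)\varepsilon\bigr)\le2\varepsilon.$$

Since $\varepsilon$ is arbitrary, the theorem is proved. □

REMARK 4.1. The processes $(A^n-n\mathbf a)/\sqrt n$ need not converge in $\mathbb D_c$, so the hypothesis of [14, Theorem 2.3] is not available. Consider the example from [10] in which $Q_0^n=0$, $\eta_i=2$ and $E^n$ is a Poisson process of rate $n$. On $[0,2)$ we have $A^n=E^n\wedge n$. The normalized process converges in law to $Y(1)\wedge0$ at $t=1$, where $Y(1)$ is standard normal, and to $0$ at each $t\in(1,2)$. No right-continuous process has these marginals.

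## APPENDIX A: CONVOLUTION EQUATIONS

Let $\theta=\int_0^\infty\exp(-s)\,dF(s)$, which is less than $1$ because $F(0)<1$. Put $\kappa_T=\exp(T)/(1-\theta)$. The first lemma is the contraction principle in the weighted norm of Bielecki [1].

LEMMA A.1. *Let $\mathbb S$ be one of $\mathbb B$, $\mathbb D$ and $\mathbb D^\uparrow$. Suppose that $\Phi:\mathbb S\to\mathbb S$ satisfies*

$$|\Phi x(t)-\Phi y(t)|\le\bigl\|F*|x-y|\bigr\|_t\qquad\text{for all }x,y\in\mathbb S,\ t\ge0.\tag{A.1}$$

*Then $\Phi$ has a unique fixed point $x$, the successive approximations converge to it uniformly on compact intervals, and*

$$\|y-x\|_T\le\kappa_T\|y-\Phi y\|_T\qquad\text{for all }y\in\mathbb S,\ T>0.\tag{A.2}$$

*Moreover, if $w\in\mathbb B$ and $0\le w\le F*w$, then $w=0$.*

PROOF. Let $p_T(x)=\sup_{t\in[0,T]}\exp(-t)|x(t)|$, so that $p_T(x)\le\|x\|_T\le\exp(T)p_T(x)$. For $s\le t\le T$ we have $F*|x|(s)\le\theta\exp(t)p_T(x)$. Hence $p_T(\Phi x-\Phi y)\le\theta p_T(x-y)$ for every $T$. The iterates of $\Phi$ are therefore Cauchy for every $p_T$, and their limit is the only fixed point.

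The inequality $p_T(y-x)\le p_T(y-\Phi y)+\theta p_T(y-x)$ gives (A.2). The last assertion follows from $p_T(w)\le\theta p_T(w)$. □

LEMMA A.2. *For $h\in\mathbb D$, the equations*

$$x=h+F*\phi_n(x,\mathbf q),\qquad x=h+F*\phi(x,\mathbf q)$$

*have unique solutions $\Lambda_nh\in\mathbb D$ and $\Lambda h\in\mathbb B$, respectively, and $\|\Lambda h-\Lambda h'\|_T\le\kappa_T\|h-h'\|_T$. If $h_n\to h$ in $\mathbb D_c$, then $\Lambda_nh_n\to\Lambda h$ pointwise. Under* (2.6), *this convergence is uniform on compact intervals and $\Lambda h\in\mathbb D$.*

PROOF. The function $\phi_n$ is continuous, $\phi$ is Borel, and both are $1$-Lipschitz in the first argument. Lemma A.1 thus gives existence, uniqueness and the Lipschitz bound.

Let $x_n=\Lambda_nh_n$ and $x=\Lambda h$. By (A.2) with $y=0$, $\|x_n\|_T\le\kappa_T\|h_n\|_T$, which is bounded in $n$. Put $\rho_n=F*|\phi_n(x,\mathbf q)-\phi(x,\mathbf q)|$. By (3.3), for $t\le T$,

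$$\rho_n(t)\le\|x\|_T\int_0^t\mathbf 1_{\{0<|\mathbf q(t-s)-1|<\|x\|_T/\sqrt n\}}\,dF(s),$$

so $\rho_n\to0$ pointwise by bounded convergence. We also have

$$|x_n-x|\le|h_n-h|+\rho_n+F*|x_n-x|.$$

By Fatou's lemma, the function $w=\limsup_n|x_n-x|\in\mathbb B$ satisfies $w\le F*w$. Hence $w=0$.

Under (2.6), $\|\rho_n\|_T\to0$. Applying (A.2) to the equation for $x_n$, with $y=x$, gives

$$\|x-x_n\|_T\le\kappa_T\bigl(\|h_n-h\|_T+\|\rho_n\|_T\bigr)\to0.$$

In particular, $x\in\mathbb D$. □

## APPENDIX B: TWO FACTS ON CONVERGENCE IN DISTRIBUTION

Both results are taken from van der Vaart and Wellner [13].

THEOREM B.1. *Processes $\xi^n$ with paths in $\mathbb D$ converge in distribution to a separable random element of $\mathbb D_c$ if and only if they are asymptotically tight and their finite-dimensional distributions converge weakly. The law of a separable random element is determined by its finite-dimensional distributions.*

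This is Lemma 1.5.3 and Theorems 1.5.4 and 1.6.1 of [13], applied to the closed subspace $\mathbb D_c$ of the space of locally bounded functions. Since $\mathbb D_c$ is complete, its separable and tight laws coincide. By Theorem 1.5.6 of [13], asymptotic tightness on $[0,T]$ in the sense of that book has two equivalent forms:

(i) For every $\varepsilon>0$ there is a compact set such that each of its $\delta$-neighborhoods contains $\xi^n$ with inner probability at least $1-\varepsilon-o(1)$.

(ii) Each sequence $\xi^n(t)$ is tight, and for every $\varepsilon>0$ there is a finite partition of $[0,T]$ such that, with inner probability at least $1-\varepsilon-o(1)$, the oscillation of $\xi^n$ on every cell is at most $\varepsilon$.

Condition (i) implies (2.1), because a compact set has finite nets and the centers can be moved into $\mathbb D$ by doubling the radius. Condition (2.1) implies (ii), because finitely many members of $\mathbb D$ are bounded on $[0,T]$ and have small oscillations on the cells of a common finite partition. Our definition therefore agrees with that of [13].

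The second result is the extended continuous mapping theorem [13, Theorem 1.11.1].

THEOREM B.2. *Let $g_n$ and $g$ map $\mathbb D_c$ into a metric space, with $g$ continuous. Suppose that $g_n(x_n)\to g(x)$ whenever $x_n\to x$. If $\xi^n\Rightarrow\xi$, where $\xi$ is a separable random element, then $g_n(\xi^n)$ converges in distribution to $g(\xi)$.*
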